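\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\mU}{{\mathsf U}}
\newcommand{\mP}{{\mathsf P}}
\newcommand{\mL}{{\mathsf L}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

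\begin{abstract}
Koutsogiannis, Le, Moreira and Richter proved that a multicorrelation sequence
$\alpha(n)=\int_X f_0\cdot T^{\lfloor q_1(n)\rfloor}f_1\cdots T^{\lfloor q_m(n)\rfloor}f_m\,d\mu$,
with $T$ a $\Z^\ell$-action and $q_1,\dots,q_m$ real vector polynomials, can be approximated by one nilsequence both in uniform density and along the primes. We give a direct proof, including the bound on the step, that uses no earlier decomposition theorem for multicorrelation sequences. Its core is a single orthogonality argument, for an inner product into which the average over the primes is built from the start.
\end{abstract}

\title[Multicorrelation sequences along primes]{A direct proof of the nilsequence approximation of integer part multicorrelation sequences along primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main result}

\noindent A \emph{multicorrelation sequence} of a measure preserving system $(X,\mathcal B,\mu,T)$ is a sequence
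\[
\alpha(n)=\int_X f_0\cdot T^nf_1\cdots T^{kn}f_k\;d\mu,\qquad f_0,\dots,f_k\in L^\infty(X).
\]
Such sequences are at the center of Furstenberg's approach to Szemer\'edi's theorem \cite{Fu}. For ergodic systems, Bergelson, Host and Kra \cite{BHK} showed that $\alpha$ differs from a uniform limit of $k$-step nilsequences by an error that tends to zero in uniform density. By a \emph{$k$-step nilsequence} we mean a sequence $F(g^nx)$, with $x$ a point of a $k$-step nilmanifold\footnote{That is, $G$ is a Lie group that is nilpotent of step at most $k$, and $\Gamma$ is a discrete cocompact subgroup.} $G/\Gamma$, $g\in G$ and $F\in C(G/\Gamma)$. Polynomial iterates and non-ergodic systems were treated by Leibman \cite{Lei10,Lei15}. Le \cite{Le} and Tao and Ter\"av\"ainen \cite{TT} showed that the error is negligible along the set $\P$ of primes as well.

\medskip

Now let $T$ be a measure preserving $\Z^\ell$-action on a probability space $(X,\mathcal B,\mu)$, let $q_1,\dots,q_m\colon\R\to\R^\ell$ be polynomials, let $f_0,\dots,f_m\in L^\infty(X)$, and put
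\begin{equation}\label{eq:alpha}
\alpha(n)=\int_Xf_0\cdot T^{\lfloor q_1(n)\rfloor}f_1\cdots T^{\lfloor q_m(n)\rfloor}f_m\;d\mu,
\end{equation}
with integer parts taken in each coordinate. Frantzikinakis \cite{Fr} proved, for integer polynomials, that nilsequences approximate $\alpha$ arbitrarily well in uniform density. Koutsogiannis \cite{Ko} extended this to real polynomials, and Le, Moreira and Richter \cite{LMR} extended it, for integer polynomials, to averages over the primes. The following theorem of Koutsogiannis, Le, Moreira and Richter contains all three results. As usual, $\pi(N)$ counts the primes in $[1,N]=\{1,\dots,N\}$.

\begin{Maintheorem}[{\cite[Theorem A]{KLMR}}]\label{thm:main}
Given $m,d\in\N$ there is $k\in\N$, equal to $m$ if $d=1$, for which the following holds. Let $\alpha$ be given by \eqref{eq:alpha}, with $\ell$ arbitrary and all $q_i$ of degree at most $d$. Then for all $\varepsilon>0$, $r\in\N$ and $s\in\Z$ there is a $k$-step nilsequence $\psi$ such that the limits
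\begin{equation}\label{eq:goal}
\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|\alpha(n)-\psi(n)|,
\qquad
\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\in\P\cap[1,N]}|(\alpha-\psi)(rp+s)|
\end{equation}
exist and are at most $\varepsilon$.
\end{Maintheorem}

Our purpose is to give a simpler proof. In \cite{KLMR} the theorem is reduced to the main result of \cite{LMR}, where the following difficulty is overcome. The average of $|\alpha-\psi|$ over the primes is close to its average over the integers coprime to a suitable $W$, which depends on $\psi$. These integers have small density, so a nilsequence that approximates $\alpha$ on them depends in turn on $W$. In \cite{LMR} this circle is broken in several stages. Starting from the theorem of Frantzikinakis, they determine the Furstenberg system of $\alpha$, approximate $\alpha$ by convex combinations of dual nilsequences, pass to the primes by the Green--Tao transference principle, and glue two approximants together.

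We instead choose $\psi$ first, as a nilsequence that nearly minimizes the sum of the two mean square errors, and choose $W$ afterwards. If the error were large, then on the residue classes modulo $rW$ we would find a nilsequence $\gamma$ correlating with $\alpha-\psi$. Although $\gamma$ depends on $W$, on each class it is a multicorrelation sequence with a bounded number of terms, and so the $W$ already chosen is good for it. Adding a small multiple of $\gamma$ to $\psi$ would then lower the error, contrary to the choice of $\psi$.

\begin{remark}
We quote three major results, all of which also underlie \cite{LMR}: Walsh's convergence theorem, the Host--Kra theory of a single transformation, and the Gowers uniformity of the primes. The orthogonality argument is that of Frantzikinakis \cite[\S2.2]{Fr}, and the idea that dual nilsequences can be controlled uniformly in $W$ comes from \cite{LMR}. Integer parts are removed by a suspension flow, as in \cite{Ko,KLMR}. Our contribution is to carry out the orthogonality argument for the average over the primes itself, which replaces the stages listed above.
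\end{remark}

\begin{remark}
For integer polynomials, decompositions whose error tends to zero in uniform density are now known, by Leng \cite{Leng} for linear iterates and by Andreevski and Hern\'andez \cite{AH} in general. These offer another route to the primes, but a longer one. The theorem of \cite{AH}, which is stated without a bound on the step, is deduced from that of \cite{Fr} by a further induction, and the comparison with the primes and the suspension would still be needed afterwards. Liu \cite{Liu} has extended the approximation in uniform density to generalized polynomial iterates.
\end{remark}

\section{Proof of main result}

We first treat flows. All sequences are indexed by $\Z$, and $r,s$ are fixed. For a sequence $a$, $Q\in\N$ and $b\in\Z$ we write $a_{Q,b}(n)=a(Qn+b)$ and, when the limits exist,
\[
\mU(a)=\lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}a(n),\qquad
\mP(a)=\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\in\P\cap[1,N]}a(rp+s).
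\]
Let $\cK_{m,d}$ be the set of all sequences
\[
a(n)=\int f_0\cdot S^{q_1(n)}f_1\cdots S^{q_m(n)}f_m\;d\mu,
\]
where $S$ is a measure preserving action of some $\R^\ell$ on a probability space, the polynomials $q_i\colon\R\to\R^\ell$ have degree at most $d$, and the $f_i$ take values in $[-1,1]$. These sets increase with $m$ and $d$. Each is closed under $a\mapsto a_{Q,b}$ and, by passing to product systems, under multiplication.

Let $\cA$ be the uniform closure of the complex span of $\bigcup_{m,d}\cK_{m,d}$. It is a shift invariant algebra, closed under composition with continuous functions by the Stone--Weierstrass theorem. For $q\in\R[x]$ it contains $e^{2\pi iq(n)}=\int_\T e^{-2\pi ix}e^{2\pi i(x+q(n))}dx$, where $\T=\R/\Z$. Hence it contains $\chi(q(n))$ for all $\chi\in C(\T)$, and in particular all periodic sequences.

Walsh's theorem \cite[Theorem 5.1]{Wa} says that multiple ergodic averages of commuting transformations with integer polynomial iterates converge in $L^2$ along every F\o lner sequence. Since $S^{q(n)}=\prod_j(S^{c_j})^{n^j}$ when $q(n)=\sum_jc_jn^j$, it follows that $\mU(a)$ exists for all $a\in\cA$. Lemma~\ref{lem:primes} below shows that $\mP(a)$ exists too.

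\begin{theorem}\label{thm:flow}
Given $m,d\in\N$ there is $k\in\N$, equal to $m$ if $d=1$, such that for every $a$ in the complex span of $\cK_{m,d}$ and every $\varepsilon>0$ there is a $k$-step nilsequence $\psi\in\cA$ with $\mU(|a-\psi|)\le\varepsilon$ and $\mP(|a-\psi|)\le\varepsilon$.
\end{theorem}

We need two constructions and three lemmas.

\medskip

\noindent\emph{Suspension.} A $\Z^\ell$-action $T$ on $X$ induces the measure preserving $\R^\ell$-action $S^t(x,u)=(T^{\lfloor u+t\rfloor}x,\{u+t\})$ on $X\times[0,1)^\ell$, where $\{t\}=t-\lfloor t\rfloor$. For $\alpha$ as in \eqref{eq:alpha} and $0<\delta\le1$, put
\begin{equation}\label{eq:susp}
\alpha_\delta(n)=\delta^{-\ell}\int_{[0,\delta)^\ell}\int_Xf_0\cdot\prod_{i=1}^mT^{\lfloor u+q_i(n)\rfloor}f_i\;d\mu\,du.
\end{equation}
Then $\delta^\ell\alpha_\delta$ is the correlation under $S$ of $f_0\otimes1_{[0,\delta)^\ell}$ and $f_1\otimes1,\dots,f_m\otimes1$. So it lies in $\cK_{m,d}$ if the $f_i$ take values in $[-1,1]$, and in the complex span of $\cK_{m,d}$ in general. For integer polynomials, $\alpha=\alpha_1$.

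\medskip

\noindent\emph{Interleaving.} Let $\cK^Q_{m,d}\supset\cK_{m,d}$ be the set of sequences $a$ with $a_{Q,b}\in\cK_{m,d}$ for all $b$. Replacing each $q_i(n)$ by $q_i((n-b)/Q)$ in the formula for $a_{Q,b}$ gives a member of $\cK_{m,d}$ that agrees with $a$ on $Q\Z+b$. Multiplying by $1_{Q\Z+b}$ and summing over $0\le b<Q$, we see that $\cK^Q_{m,d}\subset\cA$.

Likewise, if all $a_{Q,b}$ are $k$-step nilsequences, then so is $a$. Indeed, a $k$-step nilsequence can be written as $F(g^nx)$ with $G$ connected and still $k$-step \cite[\S1.11]{Lei05}, so that $g$ has a $Q$-th root, and the $k$-step nilsequences form an algebra containing the periodic sequences.

\medskip

The first lemma is the usual PET estimate \cite{Be}, in a form close to \cite[Lemma 3.5]{FHK}. We include the proof to keep track of $k$. For $\xi\colon\Z\to\R$ supported on $N$ consecutive integers, define the Gowers norms by
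\[
\|\xi\|_{j,N}^{2^j}=\frac1{N^{j+1}}\sum_{n\in\Z,\,h\in\Z^j}\ \prod_{v\in\{0,1\}^j}\xi(n+v\cdot h).
\]

\begin{lemma}\label{lem:pet}
Given $m,d\in\N$ there is $k=k(m,d)\in\N$, with $k(m,1)=m$, such that
$\big|\frac1N\sum_n\xi(n)a(n)\big|\le2\|\xi\|_{k+1,N}$
for all $a\in\cK_{m,d}$ and all $N$ and $\xi$ as above.
\end{lemma}

\begin{proof}
Absorbing constant terms into the functions and merging equal polynomials, write $a(n)=\int\prod_{q\in\cF}S^{q(n)}f_q\,d\mu$, where $\cF\ni0$ is a set of at most $m+1$ polynomials vanishing at $0$. Pick $q_*\in\cF\setminus\{0\}$ of least degree, and for $h\in\Z$ let
\[
\cF_h=\big\{q(n)-q_*(n),\ q(n+h)-q(h)-q_*(n):\ q\in\cF\setminus\{0\}\big\}.
\]
If $\cF=\{0\}$, let $\cF_h=\{0\}$. Removing $f_0$ by Cauchy--Schwarz, expanding the square and composing with $S^{-q_*(n)}$, we get
\[
\Big|\frac1N\sum_n\xi(n)a(n)\Big|^2\le\frac1N\sum_{|h|<N}\Big|\frac1N\sum_n\xi_h(n)a_h(n)\Big|,
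\]
where $\xi_h(n)=\xi(n)\xi(n+h)$ and $a_h$ is a sequence of the same kind with family $\cF_h$. If each term on the right is at most $2\|\xi_h\|_{j,N}$, then by H\"older's inequality the right side is at most $4\|\xi\|_{j+1,N}^2$. For $\cF=\{0\}$ the desired bound holds with $\|\xi\|_{1,N}$. So it suffices to find $k$ such that any $k$ successive steps $\cF\mapsto\cF_h$ lead to $\{0\}$.

If $d=1$, then $|\cF_h|=|\cF|-1$ until $\{0\}$ is reached, and $k=m$ works. In general, let $w_i$ be the number of distinct leading coefficients of the members of $\cF$ of degree $i$. A step fixes $w_i$ for $i>\deg q_*$ and lowers it for $i=\deg q_*$. Thus $(w_d,\dots,w_1)$ decreases lexicographically, and after $j$ steps its entries are at most $2^j(m+1)$. Sequences of vectors with these two properties form a finitely branching tree with no infinite branch. By K\"onig's lemma, their length is bounded in terms of $m$ and $d$.
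\end{proof}

Next we compare the primes with residue classes, following \cite[Proposition 3.6]{FHK}. Let $W$ be the product of the primes less than $w$, let $c$ range over the $\varphi(W)$ elements of $[1,W]$ coprime to $W$, and put $\Lambda_{W,c}(n)=\frac{\varphi(W)}W1_\P(Wn+c)\log(Wn+c)$. The theorem of Green, Tao and Ziegler \cite{GT10,GT12,GTZ}, in the form \cite[Theorem 2.2]{FHK}, states that for every $j\ge2$,
\begin{equation}\label{eq:GTZ}
\lim_{w\to\infty}\limsup_{N\to\infty}\max_c\big\|(\Lambda_{W,c}-1)1_{[1,N]}\big\|_{j,N}=0.
\end{equation}
For $a\in\cA$ define $\mP_w(a)=\frac1{\varphi(W)}\sum_c\mU(a_{rW,rc+s})$.

\begin{lemma}\label{lem:primes}
The limit $\mP(a)$ exists for all $a\in\cA$. For every $\beta\in\cA$ and $m,d\in\N$,
\[
\lim_{w\to\infty}\ \sup_{a\in\cK^{rW}_{m,d}}|\mP(\beta a)-\mP_w(\beta a)|=0.
\]
\end{lemma}

\begin{proof}
Let $a\in\cK^{rW}_{m,d}$. By the prime number theorem, the average of $a(rp+s)$ over the primes $p\le N'$ equals
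\[
\frac1{\varphi(W)}\sum_c\frac1N\sum_{n=1}^N\Lambda_{W,c}(n)\,a_{rW,rc+s}(n)+o(1),\qquad N=\lfloor N'/W\rfloor\to\infty.
\]
By Lemma~\ref{lem:pet} and \eqref{eq:GTZ}, all limit points of these averages lie within $\theta_w$ of $\mP_w(a)$, where $\theta_w$ depends only on $w,m,d$ and tends to $0$ as $w\to\infty$. If $a\in\cK_{m,d}$, this holds for every $w$, so $\mP(a)$ exists. If $\beta\in\cK_{m',d'}$, we apply the same estimate to $\beta a\in\cK^{rW}_{m+m',d+d'}$. Both assertions now follow by linearity and uniform approximation.
\end{proof}

The third lemma is a form of the Host--Kra inverse theorem for sequences (compare \cite[\S6]{HK09} and \cite[\S2.1]{Fr}). What matters for us is that the nilsequence it produces is itself a multicorrelation sequence of bounded length.

Fix $k\ge1$, and put $\kappa=2^{k+1}$ and $V=\{0,1\}^{k+1}\setminus\{0\}$. We use the following facts about a bounded real function $F$ on an ergodic system $(\Omega,\nu,S)$. The first two are from \cite[Theorems 1.2, 10.1, 13.1 and Lemma 4.3]{HK05}, and the third is \cite[Corollary 5.2]{HK09}.
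\begin{enumerate}
\item[(H1)] The averages of $\prod_{v\in V}S^{v\cdot h}F$ over $h$ along any F\o lner sequence in $\Z^{k+1}$ converge in $L^2$ to a function $DF$, and $\hk F^\kappa=\int F\cdot DF\,d\nu$ defines a seminorm.
\item[(H2)] There is a factor $\cZ$, an inverse limit of ergodic $k$-step nilsystems, such that $\hk F=\hk{\mathbb E(F|\cZ)}$.
\item[(H3)] If the system is a $k$-step nilsystem and $F$ is continuous, then the averages in (H1) over $[0,H)^{k+1}$ converge uniformly. In particular, $DF$ is continuous.
\end{enumerate}

\begin{lemma}\label{lem:inverse}
Let $a\in\cK_{m,d}$ and $k=k(m,d)$, let $\beta\in\cA$ take values in $[-1,1]$, and let $\eta>0$. Then there is a $k$-step nilsequence $\gamma\in\cK_{\kappa,1}$ with
$\mU(\beta\gamma)\ge|\mU(\beta a)/2|^\kappa-\eta$.
\end{lemma}

\begin{proof}
Let $\Omega\subset[-1,1]^\Z$ be the orbit closure of $\beta$ under the shift $S$, and let $F(z)=z(0)$. For each $\Phi\in C(\Omega)$ the sequence $\Phi(S^n\beta)$ lies in $\cA$, so its averages converge uniformly. Hence $\Omega$ is uniquely ergodic, with measure $\nu$ given by $\int\Phi\,d\nu=\mU(\Phi(S^n\beta))$.

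Apply Lemma~\ref{lem:pet} to $\xi=\beta1_{[t+1,t+N]}$, raise to the power $\kappa$, and take the mean over $t$. This gives
\[
|\mU(\beta a)/2|^\kappa\le\limsup_{N\to\infty}\sum_{h\in\Z^{k+1}}\frac{(N-|h|_1)_+}{N^{k+2}}\int F\prod_{v\in V}S^{v\cdot h}F\,d\nu\le\hk F^\kappa.
\]
The last step follows from (H1), because the weights sum to at most $1$ and $(N-|h|_1)_+$ is the sum of the indicators of the F\o lner sets $\{|h|_1\le j\}$, $0\le j<N$.

Let $F'=\mathbb E(F|\cZ)$. By (H2) there are an ergodic $k$-step nilsystem $(Y,g)$, a measurable factor map $\rho\colon\Omega\to Y$ through $\cZ$, and a continuous $f\colon Y\to[-1,1]$ with $\|F'-f\circ\rho\|_1\le\eta/\kappa$. Telescoping gives $\|DF'-(Df)\circ\rho\|_1\le\eta$, and so
\[
I\coloneqq\int F\cdot(Df)\circ\rho\;d\nu=\int F'\cdot(Df)\circ\rho\;d\nu\ge\hk F^\kappa-\eta.
\]

For any $y\in Y$, the sequence $\gamma(n)=Df(g^ny)$ is a $k$-step nilsequence by (H3). To see that $\gamma\in\cK_{\kappa,1}$, let $\Z^{k+1}$ act on $Y^V$ by $R^h(y_v)_{v}=(g^{v\cdot h}y_v)_{v}$. Let $\lambda$ be a weak$^*$ limit point of the averages over $h\in[0,H)^{k+1}$ of the point masses at $R^h(y,\dots,y)$. It is $R$-invariant. For $v\in V$, let $f_v$ be $f$ evaluated at the coordinate $v$, and pick a standard basis vector $e_v$ with $v\cdot e_v=1$. By (H3),
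\[
\gamma(n)=\int_{Y^V}\prod_{v\in V}R^{ne_v}f_v\;d\lambda,
\]
which lies in $\cK_{\kappa,1}$ by \eqref{eq:susp} with $\delta=1$.

It remains to choose $y$ so that $\mU(\beta\gamma)=I$. By the ergodic theorem there is $z\in\Omega$ such that the sequence $z(n)Df(g^n\rho(z))$ has Ces\`aro mean $I$. Take $n_j$ with $S^{n_j}\beta\to z$, and a cluster point $\tau\in Y^Y$ of the maps $g^{n_j}$. Nilsystems are distal, and the enveloping semigroup of a distal system is a group of bijections \cite{El}. So there is $y$ with $\tau(y)=\rho(z)$. For this $y$, the sequence $z(n)Df(g^n\rho(z))$ is a pointwise limit of shifts of $\beta\gamma$. Since $\beta\gamma\in\cA$ has uniformly convergent averages, the two sequences have the same mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $k=k(m,d)$. By linearity we may assume that $a\in\cK_{m,d}$. Put $\mL=(\mU+\mP)/2$ and $\mL_w=(\mU+\mP_w)/2$, and let $\cN$ be the vector space of real $k$-step nilsequences that lie in $\cA$.

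Fix $\eta>0$, and choose $\psi\in\cN$ for which $\mL((a-\psi)^2)$ is within $\eta^2$ of its infimum over $\cN$. Truncating $\psi$ to $[-1,1]$ keeps it in $\cN$ and does not increase $|a-\psi|$, so we may assume $|\psi|\le1$. Let $\beta=(a-\psi)/2$. Comparing $\psi$ with $\psi\pm\eta\gamma$ and expanding the square gives
\begin{equation}\label{eq:orth}
|\mL(\beta\gamma)|\le\eta\qquad\text{for all }\gamma\in\cN\text{ with }|\gamma|\le1.
\end{equation}
Now that $\beta$ is fixed, Lemma~\ref{lem:primes} provides $w$ such that, with $Q=rW$,
\begin{equation}\label{eq:compare}
|\mL(\beta a')-\mL_w(\beta a')|\le\eta\qquad\text{for all }a'\in\cK^Q_{m+\kappa,d}.
\end{equation}

For each $0\le b<Q$ apply Lemma~\ref{lem:inverse} to $a_{Q,b}$ and $\beta_{Q,b}$, and interleave the resulting sequences. We obtain $\gamma\in\cN\cap\cK^Q_{\kappa,1}$ with
\[
\mU\big((\beta\gamma)_{Q,b}\big)\ge\big|\mU\big((\beta a)_{Q,b}\big)/2\big|^\kappa-\eta\qquad\text{for all }b.
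\]
The functional $\mL_w$ is a convex combination of the functionals $a'\mapsto\mU(a'_{Q,b})$. So Jensen's inequality, \eqref{eq:compare} and \eqref{eq:orth} give
\[
|\mL_w(\beta a)/2|^\kappa\le\mL_w(\beta\gamma)+\eta\le\mL(\beta\gamma)+2\eta\le3\eta.
\]
Using \eqref{eq:compare} for $a$ and \eqref{eq:orth} for $\psi$, we conclude that
\[
\mL\big((a-\psi)^2\big)=2\mL(\beta a)-2\mL(\beta\psi)\le4(3\eta)^{1/\kappa}+4\eta.
\]
By Cauchy--Schwarz, $\mU(|a-\psi|)+\mP(|a-\psi|)\le2\mL((a-\psi)^2)^{1/2}$, which is at most $\varepsilon$ if $\eta$ is small.
\end{proof}

Finally we remove the integer parts. Equidistribution along the primes, for which \cite{KLMR} quotes Rhin's theorem, comes here from Lemma~\ref{lem:primes}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k$ from Theorem~\ref{thm:flow}, and normalize so that $|f_i|\le1$ for all $i$. By \eqref{eq:susp} we have $|\alpha-\alpha_\delta|\le2$, and $\alpha(n)=\alpha_\delta(n)$ unless $\{q(n)\}>1-\delta$ for one of the $m\ell$ coordinates $q$ of $q_1,\dots,q_m$.

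If $q-q(0)$ has rational coefficients, then $\{q(n)\}$ is periodic, and this inequality never holds once $\delta$ is small. For the other coordinates, take a continuous $\chi\colon\T\to[0,1]$ that equals $1$ on $[1-\delta,1]$ and has $\int\chi\le2\delta$. By Weyl's equidistribution theorem \cite{We}, the sequence $\chi(q(n))\in\cA$ has mean $\int\chi$ on every arithmetic progression. So $\mU$ and every $\mP_w$ assign it the value $\int\chi$, and by Lemma~\ref{lem:primes} so does $\mP$. Summing $2\chi(q(n))$ over these coordinates, we obtain for all small $\delta$ a sequence $E_\delta\in\cA$ with
\begin{equation}\label{eq:error}
|\alpha-\alpha_\delta|\le E_\delta,\qquad\mU(E_\delta)=\mP(E_\delta)\le4m\ell\delta.
\end{equation}

For any $\psi\in\cA$, the sequence $|\alpha-\psi|$ differs by at most $E_\delta$ from $|\alpha_\delta-\psi|\in\cA$. Letting $\delta\to0$ shows that both limits in \eqref{eq:goal} exist. Now fix a small $\delta$ with $4m\ell\delta\le\varepsilon/2$, and let $\psi$ be given by Theorem~\ref{thm:flow} for $\alpha_\delta$ and $\varepsilon/2$. By \eqref{eq:error}, both limits are at most $\varepsilon$.
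\end{proof}

\section{Open questions}

Question 1 of \cite{KLMR} asks for versions of Theorem~\ref{thm:main} along other sequences, such as the squares. The primes enter our proof only through Lemma~\ref{lem:primes}, so the case of the squares would follow from a positive answer to the next question, which we have not been able to settle. The limit in it exists by Walsh's theorem.

\begin{question}
Given $\beta\in\cA$, $m,d\in\N$ and $\eta>0$, is there $Q\in\N$ such that
\[
\Big|\lim_{N\to\infty}\frac1N\sum_{n=1}^N(\beta a)(n^2)-\frac1Q\sum_{c=1}^Q\mU\big((\beta a)_{Q,c^2}\big)\Big|\le\eta
\qquad\text{for all }a\in\cK^Q_{m,d}\,?
\]
\end{question}

\end{document}
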